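# Transmutation kernels for the Askey–Wilson function transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dual transmutation kernel of the Askey–Wilson function transform is computed for two unrelated parameter sets and a free Poisson parameter, on the whole spectrum and in the natural domain of convergence. It is a Barnes-type integral of a single very-well-poised ${}_8W_7$-series. For one value of the Poisson parameter it is a sum of four balanced ${}_6\varphi_5$-series. If, in addition, two parameters agree, it reduces to one or two ${}_8W_7$-series. A product formula is proved. The little $q$-Jacobi kernels of Koelink and Rosengren, and of Rosengren, are limit cases.

## 1. Introduction

The Askey–Wilson function transform of Koelink and Stokman [KS1] is the top entry of a scheme [KS2] of $q$-analogues of the Jacobi and Hankel transforms. Two transforms belonging to the same entry are linked by transmutation kernels. These take the place of the non-symmetric Poisson kernel for orthogonal polynomials.

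For the little $q$-Jacobi function transform, two steps down in the scheme, such kernels were studied by Koelink and Rosengren. Their main result [KR, Thm. 2.1] evaluates the dual transmutation kernel as a sum of two ${}_8W_7$-series and gives a product formula. It requires two relations between the parameter sets. Rosengren [Ro] removed these relations from the evaluation and obtained a sum of three ${}_4\varphi_3$-series. In [KR, §1] it is asked whether the kernels can be evaluated for other entries of the scheme. We do this for the top entry, with no relation between the parameter sets.

Fix $0<q<1$. We use the notation of [GR], but write $(a_1,\dots,a_k)_\infty=\prod_i(a_i;q)_\infty$. Each sign $\pm$ doubles the number of entries, as in $(ax^\pm)_\infty=(ax,a/x)_\infty$, and $a/bc$ means $a/(bc)$. We put $\theta(x)=(x,q/x)_\infty$ and $\theta(x_1,\dots,x_k)=\prod_i\theta(x_i)$, so that
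$$\theta(q^{-k}x)=(-x)^kq^{-k(k+1)/2}\theta(x),\qquad k\in\mathbb Z.\tag{1.1}$$
For $A_1A_2=C_1C_2C_3C_4D_1D_2$ let
$$\begin{aligned}\Xi(A_1,A_2;C_1,\dots,C_4;D_1,D_2)={}&\frac{(A_1D_1,A_2D_1)_\infty\prod_i(C_iD_2)_\infty}{(D_2/D_1)_\infty}\,{}_4\varphi_3\left({C_1D_1,\dots,C_4D_1\atop A_1D_1,A_2D_1,qD_1/D_2};q,q\right)\\&+(D_1\leftrightarrow D_2).\end{aligned}\tag{1.2}$$
This function is holomorphic for all non-zero arguments, see §3. By Bailey's formula [GR, (III.36)] it is a single very-well-poised series. With $\Lambda=C_1C_2C_3D_1^2D_2$ and $|C_4D_2|<1$,
$$\Xi=\frac{(A_1D_1,A_2D_1,C_4D_2)_\infty\prod_{i\le3}(\Lambda/C_iD_1)_\infty}{(\Lambda)_\infty}\,{}_8W_7\Big(\frac\Lambda q;C_1D_1,C_2D_1,C_3D_1,\frac{\Lambda}{A_1D_1},\frac\Lambda{A_2D_1};q,C_4D_2\Big).\tag{1.3}$$

A *parameter set* is a tuple $\alpha=(a,b,c,d;e)$ of non-zero complex numbers with $e^2=abcd$. Put $\kappa=e/ab=cd/e$. The dual set is $\tilde\alpha=(\tilde a,\tilde b,\tilde c,\tilde d;e)$, where
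$$(\tilde a,\tilde b,\tilde c,\tilde d)=(e/d,e/c,e/b,e/a)=(c/\kappa,d/\kappa,a\kappa,b\kappa).$$
The Askey–Wilson function $\phi_\gamma$ and its holomorphic part $\Psi_\gamma$ are
$$\phi_\gamma(x)=\frac{\Psi_\gamma(x)}{(dx^\pm,\tilde d\gamma^\pm)_\infty},\qquad \Psi_\gamma(x)=\Xi(a,b;x^\pm,\gamma^\pm/\kappa;c,d).\tag{1.4}$$
By (1.3),
$$\Psi_\gamma(x)=\frac{(ac,bc,cd,e\gamma x^\pm,e/c\gamma)_\infty}{(ce\gamma)_\infty}\,{}_8W_7\Big(\frac{ce\gamma}q;cx^\pm,\frac{e\gamma}a,\frac{e\gamma}b,\frac{e\gamma}d;q,\frac e{c\gamma}\Big).$$
This is symmetric in $a,b,d$, while (1.4) shows that $\Psi_\gamma$ is symmetric in $c,d$. Hence $\Psi_\gamma$ is symmetric in $a,b,c,d$.

Let $V$ consist of the parameter sets with $0<d\le b,c\le a$, $ab<1$, $ac<1$ and $e>0$. For $\alpha\in V$ and $u<0$ put
$$w(x)=\frac{(x^2,x^{-2})_\infty}{\theta(ux^\pm)},\qquad W(x)=\frac{(dx^\pm)_\infty\,w(x)}{(ax^\pm,bx^\pm,cx^\pm)_\infty}.$$
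For $f(x)=f(1/x)$ define
$$\int f\,dm=\frac1{4\pi i}\int_{\mathbb T}f(x)W(x)\frac{dx}x+\sum_\zeta f(\zeta)\operatorname*{Res}_{x=\zeta}\frac{W(x)}x.$$
Here $\zeta$ runs over the points of $aq^{\mathbb Z_{\ge0}}\cup uq^{\mathbb Z}$ with $|\zeta|>1$. For non-generic parameters the masses are defined by continuity. Let $\tilde m$ be the measure belonging to $\tilde\alpha\in V$ and $\tilde u=q/eu$.

By [KS1, Thm. 1], the transform $\mathcal Ff(\gamma)=\int f\phi_\gamma\,dm$ extends to an isomorphism $L^2(m)\to L^2(\tilde m)$, and
$$\int fg\,dm=N\int\mathcal Ff\,\mathcal Fg\,d\tilde m,\qquad N=(q)_\infty^2\,\theta(au,bu,cu,du).\tag{1.5}$$
The parameters $d,t$ of [KS1] are our $q/d$, $ud/q$. The functions and measures used there differ from ours by constant factors.

Let $\alpha'$ be a second parameter set, and let primes indicate the objects attached to it. The *dual transmutation kernel* is
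$$P_s(\gamma,\gamma';\alpha,\alpha')=\int\frac{(cx^\pm)_\infty}{(sx^\pm)_\infty}\,\phi'_{\gamma'}(x)\,\phi_\gamma(x)\,dm(x).\tag{1.6}$$
At $x=uq^k$, $k\to-\infty$, the first factor is asymptotic to a constant times $(s/c)^k$. So $s/c$ corresponds to the Poisson parameter $t$ of [KR]. The inverse of $\mathcal F$ is $N$ times the transform with dual parameters, so (1.6) also gives the transmutation kernel of the inverse transform.

The results are stated in §2. In §3 we collect facts on contour integrals. The kernel is computed in §4, the product formula is proved in §5, and §6 treats the little $q$-Jacobi limit.

## 2. Statement of main results

We write $[dz]=dz/2\pi iz$. In an integral $\oint$ the contour is positively oriented. It has the zeros of all denominator factors $(D/z)_\infty$ inside and those of all denominator factors $(Cz)_\infty$ outside.

We distinguish three cases for the spectral variable and attach a number $\rho$ to each:

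* (A) $\gamma\in\mathbb C^*$ is arbitrary, and $\rho=\max(|\gamma|,|\gamma|^{-1})$;
* (B) $\gamma=\tilde aq^j$ with $j\in\mathbb Z_{\ge0}$, and $\rho=|\gamma|^{-1}$;
* (C) $\gamma=\tilde uq^j$ with $j\in\mathbb Z$, and $\rho=|\gamma|^{-1}$.

Cases (B) and (C) contain all mass points of $\tilde m$. We define $\rho'$ in the same way, with $\tilde u'=q/e'u$. In each case the right-hand sides below are meromorphic in the free parameters, and removable singularities are filled in by continuity. We always exclude the values of $\gamma,\gamma'$ that are poles in (1.4).

**Theorem 2.1.** *Let $\alpha\in V$ and $u<0$. Let $\alpha'$ be any parameter set and $s\in\mathbb C^*$, with*
$$|s|,|d'|<1,\qquad as,ad'\notin q^{\mathbb Z_{\le0}},\qquad su,d'u\notin q^{\mathbb Z}.\tag{2.1}$$
*Let each of $\gamma,\gamma'$ be in one of the cases* (A)–(C). *If*
$$|\kappa\tilde a'|\,\rho\rho'<|s|,\tag{2.2}$$
*then* (1.6) *converges absolutely and*
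$$\begin{aligned}P_s(\gamma,\gamma';\alpha,\alpha')={}&\frac{(\tilde c\gamma^\pm,\tilde a'\gamma'^\pm)_\infty}{(sd',\tilde d'\gamma'^\pm)_\infty\,\theta(au,bu,su,d'u)}\\&\times\oint\frac{\theta(abuz,sd'u/z)\,(c/z,d/z)_\infty\;\Xi(a',b';s,1/z,\gamma'^\pm/\kappa';c'z/s,d')}{(az,bz,\tilde a'z\gamma'^\pm/s,\,s/z,d'/z,\kappa\gamma^\pm/z)_\infty}\,[dz].\end{aligned}\tag{2.3}$$

The choice $\alpha'=\alpha$ gives the Poisson kernel, and $s=c$ gives the connection kernel between the two families. The conditions (2.1) only concern the position of the poles of the integrand in (1.6). Proposition 4.3 gives the formula for generic complex parameters outside this range.

Condition (2.2) cannot be relaxed. By the $c$-function expansion [KS1, Prop. 1], the contribution of $x=uq^{-k}$ to (1.6) is asymptotically a combination of the four sequences $(\kappa\tilde a'\gamma^{\pm}\gamma'^{\pm}/s)^k$. In case (A) the coefficients are generically non-zero.

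When $\gamma$ is in case (B) or (C), the poles $z=\kappa\gamma q^n$ in (2.3) are cancelled by the numerator. When $\gamma'$ is in case (C), so are the poles $z=sq^{-n}/\tilde a'\gamma'$. When $\gamma'$ is in case (B), the prefactor vanishes, the contour is pinched, and a finite sum of residues remains.

For $s=c'$ the series in the integrand reduces to a product. The two parameter sets are still unrelated.

**Theorem 2.2.** *Under the assumptions of Theorem* 2.1 *with $s=c'$,*
$$P_{c'}(\gamma,\gamma';\alpha,\alpha')=\frac{(\tilde c\gamma^\pm,\tilde a'\gamma'^\pm,\tilde b'\gamma'^\pm)_\infty}{(\tilde d'\gamma'^\pm)_\infty\,\theta(au,bu,c'u,d'u)}\;J,\tag{2.4}$$
*where*
$$\begin{aligned}J&=\oint\frac{\theta(abuz,c'd'u/z)\,(a'z,b'z,c/z,d/z)_\infty}{(az,bz,z\gamma'^\pm/\kappa',\,c'/z,d'/z,\kappa\gamma^\pm/z)_\infty}\,[dz]\\&=\sum_D\frac{\theta(abuD,c'd'u/D)\,(a'D,b'D,c/D,d/D)_\infty}{(q,aD,bD,D\gamma'^\pm/\kappa')_\infty\prod_{E\ne D}(E/D)_\infty}\;{}_6\varphi_5\left({aD,bD,D\gamma'^\pm/\kappa',qD/c,qD/d\atop a'D,b'D,\{qD/E\}_{E\neq D}};q,q\right).\end{aligned}\tag{2.5}$$
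*Here $D$ and $E$ run over $c',d',\kappa\gamma,\kappa/\gamma$, and the four series are balanced. For generic $\gamma,\gamma'$ there are the following reductions.*

(i) *If $a'=a$ and $b'=b$, then*
$$P_{c'}=\frac{(\tilde c\gamma^\pm)_\infty\,\theta(e'u\gamma'^\pm)\;\Xi(c,d;c',d',\kappa\gamma^\pm;\gamma'^\pm/\kappa')}{(q,\tilde d'\gamma'^\pm,\kappa\gamma^\pm\gamma'^\pm/\kappa')_\infty\,\theta(au,bu,c'u,d'u)}.$$

(ii) *If $b'=b$ and $d'=d$, then*
$$\begin{aligned}P_{c'}={}&\frac{(\tilde b'\gamma'^\pm)_\infty}{(q,\tilde d'\gamma'^\pm,\kappa\gamma^\pm\gamma'^\pm/\kappa')_\infty\,\theta(au,c'u,ac')}\\&\times\Big\{\frac{(\tilde a\gamma^\pm,\tilde a'\gamma'^\pm)_\infty\,\theta(ac'du)}{\theta(du,b/d)}\,\Xi(a',q/c';a,q/c,\gamma'^\pm/\kappa';\kappa\gamma^\pm)\\&\qquad+\frac{(\tilde c\gamma^\pm,\tilde c'\gamma'^\pm)_\infty\,\theta(abc'u)}{\theta(bu,d/b)}\,\Xi(c,q/a;c',q/a',\kappa\gamma^\pm;\gamma'^\pm/\kappa')\Big\}.\end{aligned}$$

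These results follow the pattern known for Askey–Wilson polynomials. There the general connection coefficient is a double sum [IZ], and it is a balanced ${}_5\varphi_4$ if one parameter is shared [AW, §6]. Cohl and Groenevelt [CG] found a balanced ${}_4\varphi_3$ for the polynomial counterpart of (i). We do not claim that (2.3) reduces to single series for general $s$.

For Askey–Wilson functions, Stokman [St2] computed the transform of a polynomial times a Gaussian. Groenevelt [Gr, §8] derived identities involving Askey–Wilson functions and polynomials from the Biedenharn–Elliott identity, with parameters tied together by representation theory. We have not compared these with the special cases (i) and (ii).

**Theorem 2.3.** *Let $\alpha,\alpha'\in V$ with $a<1$ or $a'=a$, and let $u<0$. Assume that* (2.1) *holds with $\alpha,\alpha'$ replaced by $\alpha',\alpha''$. If $\kappa\rho<\kappa'$ and $\kappa'|\tilde a''|\rho''<|s|$, then*
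$$P_s(\gamma,\gamma'';\alpha,\alpha'')=N'\int P_{c'}(\gamma,\gamma';\alpha,\alpha')\,P_s(\gamma',\gamma'';\alpha',\alpha'')\,d\tilde m'(\gamma').$$

The two inequalities are the conditions (2.2) for the two kernels in the integrand at $|\gamma'|=1$.

Finally we return to the little $q$-Jacobi functions. The general dual transmutation kernel [KR, (2.1)] is
$$S=\sum_{k\in\mathbb Z}(ABt)^k\,{}_2\varphi_1\left({A'\gamma'^\pm\atop A'B'};q,-\frac{B'y'q^k}{A'}\right){}_2\varphi_1\left({B\gamma^\pm\atop AB};q,-yq^k\right),$$
where the series are analytically continued.

**Corollary 2.4.** *Let $A\ge B>0$, $AB<1$ and $y>0$. Let $A',B',y',t,\gamma,\gamma'$ be generic, with $|A'\gamma^\pm\gamma'^\pm/A|<|t|<1/AB$. Choose $a$ with $\max(\sqrt{AB},AB|t|)<a<1$. Put $u=-1$, $c=AB/a$, $c'=tc$, $a'=A'B'/c'$ and*
$$\alpha_n=(a,yq^n,c,yq^nB/A;\,yq^nB),\qquad\alpha'_n=(a',y'q^n,c',y'q^nB'/A';\,y'q^nB').$$
*Then*
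$$\lim_{n\to\infty}(ABt)^n\,\theta(-a,-c')\,\frac{(\tilde d'\gamma'^\pm)_\infty}{(\tilde b'\gamma'^\pm)_\infty}\,P_{c'}(\gamma,\gamma';\alpha_n,\alpha_n')=\frac{(AB,A'B')_\infty}{(q)_\infty^2}\,S.\tag{2.6}$$
*If $y'=y$ and $B'/A'=B/A$, the sequence in* (2.6) *is constant for large $n$.*

The last two conditions are those of [KR, Thm. 2.1], and they amount to $b'=b$, $d'=d$. So the kernel of that theorem is, up to explicit factors, the special case (ii) of Theorem 2.2. The unrestricted sum $S$, evaluated in [Ro, Thm. 2.1 with $k=l=1$], is a limit of (2.4). We do not carry out the limits to the remaining entries of the scheme.

## 3. Two kinds of contour integrals

We first consider integrals of Barnes type,
$$I=\oint\frac{H(z)}{\prod_i(C_iz)_\infty\prod_j(D_j/z)_\infty}\,[dz],$$
where $H$ is holomorphic in $z\in\mathbb C^*$ and in any further parameters. The next lemma is standard, cf. [GR, §4.10].

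**Lemma 3.1.** (i) *$\prod_{i,j}(C_iD_j)_\infty\cdot I$ extends to a holomorphic function of all parameters.*

(ii) *Suppose there are four $C_i$ and $n$ parameters $D_j$, and that*
$$H(z)=\theta(\xi z,\eta/z)(A_1z,A_2z)_\infty\prod_{i=1}^{n-2}(B_i/z)_\infty,\qquad \eta\prod_iB_i=\xi\prod_jD_j.$$
*Then, for generic parameters,*
$$I=\sum_j\frac{H(D_j)}{(q)_\infty\prod_i(C_iD_j)_\infty\prod_{i\ne j}(D_i/D_j)_\infty}\;{}_{n+2}\varphi_{n+1}\left({\{C_iD_j\}_i,\{qD_j/B_i\}_i\atop A_1D_j,A_2D_j,\{qD_j/D_i\}_{i\ne j}};q,q\right).$$

*Proof.* (i) The contour can locally be kept fixed unless some $C_iD_j\in q^{\mathbb Z_{\le0}}$. Near a generic point of such a hypersurface, move the contour across finitely many of the poles $D_jq^k$. The new integral is holomorphic, and the residues have at most simple poles along the hypersurface. The remaining exceptional set has codimension two, so it is removable.

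(ii) The integrand is
$$T(z)\,\frac{(A_1z,A_2z)_\infty\prod_j(qz/D_j)_\infty}{\prod_i(C_iz)_\infty\prod_i(qz/B_i)_\infty},\qquad T(z)=\frac{\theta(\xi z,\eta/z)\prod_i\theta(B_i/z)}{\prod_j\theta(D_j/z)}.$$
By (1.1) we have $T(qz)=qT(z)$. So the integrals over the circles $|z|=rq^k$ tend to zero for generic $r$, and $I$ is the sum of the residues at the points $D_jq^k$. These are the terms of the stated series. ∎

The case $n=2$ reads
$$\oint\frac{\theta(\xi z,\xi D_1D_2/z)(A_1z,A_2z)_\infty}{(D_1/z,D_2/z)_\infty\prod_i(C_iz)_\infty}\,[dz]=\frac{\theta(\xi D_1,\xi D_2)\;\Xi(A_1,A_2;C_1,\dots,C_4;D_1,D_2)}{(q)_\infty\prod_{i,j}(C_iD_j)_\infty},\tag{3.1}$$
see also [CC, §6]. Since $\xi$ is arbitrary, Lemma 3.1(i) shows that $\Xi$ is holomorphic. For $A_2=C_4$ the series in (1.3) equals $1$, and (3.1) becomes Gasper's $q$-beta integral [GR, §4.11]:
$$\oint\frac{\theta(\xi z,\xi D_1D_2/z)(C_1C_2C_3D_1D_2z)_\infty}{(C_1z,C_2z,C_3z,D_1/z,D_2/z)_\infty}\,[dz]=\frac{\theta(\xi D_1,\xi D_2)\prod_{i<j}(C_iC_jD_1D_2)_\infty}{(q)_\infty\prod_{i,j}(C_iD_j)_\infty}.\tag{3.2}$$
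Taking $\xi=u$ in (3.1) gives
$$\Psi_\gamma(x)=\frac{(q,cx^\pm,dx^\pm,\tilde a\gamma^\pm,\tilde b\gamma^\pm)_\infty}{\theta(cu,du)}\oint\frac{\theta(cdu/v)(av,bv)_\infty}{(c/v,d/v,v\gamma^\pm/\kappa)_\infty}\,\frac{\theta(uv)}{(vx^\pm)_\infty}\,[dv].\tag{3.3}$$

The choice $\xi=u$ is what makes the method work. For $x\in uq^{\mathbb Z}$ with $|x|>1$, the factor $\theta(uv)$ cancels the poles $v=q^{-n}/x$, which would otherwise approach the origin as $x\to\infty$. Hence a circle of radius less than $1$ that is admissible for $x\in\mathbb T$ is admissible for all these $x$ as well.

We now extend integration against $m$ to complex parameters. In the rest of this section and in the propositions of §4, $u\in\mathbb C^*$ is a variable. Let
$$F(x)=G(x)\Big/\prod_{j=1}^n(p_jx^\pm)_\infty,$$
with $G(x)=G(1/x)$ holomorphic on $\mathbb C^*$. For generic $u,p_1,\dots,p_n$ put
$$\langle F\rangle=\frac1{4\pi i}\int_{\mathbb T}F(x)w(x)\frac{dx}x+\sum_\zeta\operatorname*{Res}_{x=\zeta}\frac{F(x)w(x)}x.\tag{3.4}$$
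The sum is over the points of $uq^{\mathbb Z}\cup\bigcup_jp_jq^{\mathbb Z_{\ge0}}$ with $|\zeta|>1$. Write $x_k=uq^{-k}$ and $g_k=(-u)^kq^{-k(k+1)/2}$. By (1.1),
$$\operatorname*{Res}_{x=x_k}\frac{w(x)}x=\frac{g_k^2\,(1-x_k^{-2})}{(q)_\infty^2},\qquad (px_k^\pm)_\infty=p^kg_k\,\theta(pu)\,\frac{(p/x_k)_\infty}{(q/px_k)_\infty}.\tag{3.5}$$

**Lemma 3.2.** *Let $G$ depend holomorphically on parameters, among which $u,p_1,\dots,p_n$ are independent coordinates. Assume that locally uniformly*
$$G(x_k)=O\big(|g_k|^{n-2}|rp_1\cdots p_n|^k\big),\qquad k\to\infty,$$
*for some $r<1$. Then $\langle F\rangle$ converges absolutely. It extends holomorphically to the set where $p_ip_j\notin q^{\mathbb Z_{\le0}}$ for $i\ne j$ and $p_ju\notin q^{\mathbb Z}$ for all $j$.*

*Proof.* By (3.5), for large $K$ the contribution of the $x_k$ with $k>K$ converges locally uniformly and is holomorphic. By the symmetry $x\leftrightarrow1/x$, the rest of (3.4) equals $\frac1{4\pi i}\int Fw\,dx/x$ over a cycle that encloses the points
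$$p_jq^i\ (i\ge0),\qquad x_k\ (k\le K),\qquad 1/x_k\ (k>K)$$
and excludes their inverses. On the set in question this cycle can be pinched only if $p_j^2\in q^{\mathbb Z}$ or $u^2\in q^{\mathbb Z}$. The resulting singularities are at worst poles, so it suffices to inspect a generic point of one of these hypersurfaces.

At such a point the residues in (3.4) stay holomorphic, because a zero of $(x^2,x^{-2})_\infty$ compensates the second pole. It remains to consider a pole $\zeta$ passing through $\pm1$. Write
$$F(x)w(x)=h(x)\,\frac{(1-x^2)(1-x^{-2})}{(1-\zeta x)(1-\zeta/x)},$$
with $h$ symmetric and holomorphic near $\mathbb T$. The part coming from $h(x)-h(\zeta)$ has no pole near $\mathbb T$. For $h=1$ the integral in (3.4) equals $1$ if $|\zeta|<1$. If $|\zeta|>1$ it equals $\zeta^{-2}$, and the residue $1-\zeta^{-2}$ is added. So there is no singularity. ∎

For parameters in $V$, the next formula gives the norm of the constant eigenfunction, which is known from [KS1]. We give a direct proof for complex parameters.

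**Lemma 3.3.** *For $|d|<|abc|$,*
$$\Big\langle\frac{(dx^\pm)_\infty}{(ax^\pm,bx^\pm,cx^\pm)_\infty}\Big\rangle=\frac{(d/a,d/b,d/c)_\infty\,\theta(abcu)}{(q,ab,ac,bc,d/abc)_\infty\,\theta(au,bu,cu)}.$$

*Proof.* By Lemma 3.2 we may take $a,b,c,d$ generic, with $|a|,|b|,|c|<1$ and $q<|d|<|abc|$. Call the left-hand side $M(u)$. By Lemma 3.2 and (3.5), the function $f(u)=\theta(au,bu,cu)M(u)$ is holomorphic on $\mathbb C^*$.

Replacing $u$ by $qu$ multiplies $w$ by $u^2$, so $f(qu)=-f(u)/abcu$. Comparing Laurent coefficients shows that $f$ is a constant multiple of $\theta(abcu)$.

At $u=q/d$ all residues vanish. Then $M(u)$ is the Askey–Wilson integral [AW] with parameters $a,b,c,q/d$, whose value is
$$\frac{(qabc/d)_\infty}{(q,ab,ac,bc,qa/d,qb/d,qc/d)_\infty}.$$
This determines the constant. ∎

**Lemma 3.4.** *In each of the cases* (A)–(C), *and for every $\epsilon>0$,*
$$\Psi_\gamma(x_k)=O\big(|g_k|\,(|e|\rho+\epsilon)^k\big),\qquad k\to\infty,$$
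*locally uniformly in the free parameters.*

*Proof.* First let the parameters be generic. In case (B) the second term of (1.2) vanishes and the first terminates. So $\Psi_\gamma(x)$ is $(dx^\pm)_\infty$ times a polynomial in $x+1/x$ of degree at most $j$. Since $dq^{-j}=e/\gamma$, the bound follows from (3.5).

In cases (A) and (C), (3.3) and (3.5) show that $\Psi_\gamma(x_k)/g_k$ is a bounded factor times
$$\oint\frac{\theta(cdu/v)(av,bv,q/vx_k)_\infty}{(c/v,d/v,v/x_k,v\gamma^\pm/\kappa)_\infty}\Big(\frac{cd}v\Big)^k[dv].$$
In case (C) the poles $v=\kappa q^{-n}/\gamma$ are cancelled by $\theta(cdu/v)$. So in both cases, for large $k$, all poles that must stay outside the contour have modulus at least $|\kappa|/\rho$. For any $R<|\kappa|/\rho$ we can therefore take the contour in $|v|\ge R$, independent of $k$. As $cd/\kappa=e$, the bound follows.

The exceptional parameters form a proper analytic subset, and $\Psi_\gamma(x_k)$ is holomorphic. The maximum principle, applied on small discs whose boundaries avoid this subset, extends the bound to all parameters. ∎

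## 4. The dual transmutation kernel

We expand $\phi'_{\gamma'}$ in the functions $1/(zx^\pm)_\infty$ and transform these one at a time. This adapts the idea of Stokman [St1] and Rosengren [Ro], who used ordinary Laurent expansions. The first proposition is the Askey–Wilson analogue of the ${}_2\varphi_1$ case of [KR, Lemma 3.3].

**Proposition 4.1.** *For generic parameters with $|\kappa\gamma^{\pm1}|<|z|$,*
$$\Big\langle\frac{\theta(uz)\,\Psi_\gamma(x)}{(ax^\pm,bx^\pm,zx^\pm)_\infty}\Big\rangle=\frac{(\tilde c\gamma^\pm,\tilde d\gamma^\pm,c/z,d/z)_\infty\,\theta(abuz)}{(q,az,bz,\kappa\gamma^\pm/z)_\infty\,\theta(au,bu)}.\tag{4.1}$$

*Proof.* The parameter domain is connected. By Lemmas 3.2 and 3.4 both sides are holomorphic off a proper analytic subset. So we may work near
$$\alpha=(\tfrac12,\tfrac12,\tfrac14,\tfrac14;\tfrac18),\qquad\gamma=1,\qquad|z|=\tfrac34.\tag{4.2}$$
Interchanging $a$ and $c$ in (3.3) gives
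$$\frac{\Psi_\gamma(x)}{(ax^\pm)_\infty}=\frac{(q,\tilde a\gamma^\pm,\tilde d\gamma^\pm)_\infty}{\theta(au,du)}\oint\frac{\theta(adu/v)(bv,cv)_\infty}{(a/v,d/v,\tilde av\gamma^\pm/a)_\infty}\,\frac{\theta(uv)(dx^\pm)_\infty}{(vx^\pm)_\infty}\,[dv].$$
The circle $|v|=\frac34$ is admissible for all $x$ that occur in (3.4). On this circle $|d|<|bvz|$, so by (3.5) we may interchange $\oint$ and $\langle\,\cdot\,\rangle$. Lemma 3.3, with $b,v,z$ in place of $a,b,c$, turns the left-hand side of (4.1) into
$$\frac{(\tilde a\gamma^\pm,\tilde d\gamma^\pm,d/b,d/z)_\infty}{(bz)_\infty\,\theta(au,bu,du)}\oint\frac{\theta(buzv,adu/v)\,(cv)_\infty}{(zv,\tilde av\gamma^\pm/a,\,a/v,d/bzv)_\infty}\,[dv].$$
This integral is (3.2) with $\xi=buz$, $(C_i)=(z,\tilde a\gamma^\pm/a)$ and $(D_j)=(a,d/bz)$. Its value is
$$\frac{\theta(abuz,du)\,(c/z,\tilde c\gamma^\pm)_\infty}{(q,az,d/b,\tilde a\gamma^\pm,\kappa\gamma^\pm/z)_\infty},$$
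which gives (4.1). ∎

Next we free the parameter $c$ in the prefactor of (3.3).

**Proposition 4.2.** *Put $\Xi_s(z)=\Xi(a,b;s,1/z,\gamma^\pm/\kappa;cz/s,d)$. Then*
$$\frac{\Psi_\gamma(x)}{(sx^\pm,dx^\pm)_\infty}=\frac{(q,\tilde a\gamma^\pm)_\infty}{(sd)_\infty\,\theta(su,du)}\oint\frac{\theta(sdu/z)\,\Xi_s(z)}{(s/z,d/z,\tilde az\gamma^\pm/s)_\infty}\,\frac{\theta(uz)}{(zx^\pm)_\infty}\,[dz].\tag{4.3}$$

*Proof.* Both sides are meromorphic by Lemma 3.1. So we may take $x\in\mathbb T$ and work near
$$\alpha=(\tfrac14,\tfrac14,\tfrac14,\tfrac14;\tfrac1{16}),\qquad\gamma=1,\qquad s=\tfrac12.\tag{4.4}$$
Then $|v|=\frac12$ and $|z|=\frac34$ are admissible in all integrals below. By (3.2), with $\xi=u$, $(C_i)=(x^\pm,c/sv)$ and $(D_j)=(s,v)$,
$$\frac{\theta(uv)(cx^\pm)_\infty}{(sx^\pm,vx^\pm)_\infty}=\frac{(q,c/s,c/v)_\infty}{(sv)_\infty\,\theta(su)}\oint\frac{\theta(uz,suv/z)\,(cz)_\infty}{(zx^\pm,cz/sv,\,s/z,v/z)_\infty}\,[dz].$$
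Insert this in (3.3) and interchange the integrations. The integral over $v$ is (3.1) with $\xi=su/z$:
$$\oint\frac{\theta(suv/z,cdu/v)(av,bv)_\infty}{(sv,v/z,v\gamma^\pm/\kappa,\,cz/sv,d/v)_\infty}\,[dv]=\frac{\theta(cu,sdu/z)\,\Xi_s(z)}{(q,cz,c/s,\tilde az\gamma^\pm/s,sd,d/z,\tilde b\gamma^\pm)_\infty}.$$
Collecting the factors gives (4.3). ∎

**Proposition 4.3.** *Let $\alpha,\alpha',s,u$ be complex and generic. Let each of $\gamma,\gamma'$ be in one of the cases* (A)–(C), *and assume* (2.2). *Then*
$$Q=\Big\langle\frac{\Psi_\gamma(x)\,\Psi'_{\gamma'}(x)}{(ax^\pm,bx^\pm,sx^\pm,d'x^\pm)_\infty}\Big\rangle$$
*equals $(\tilde d\gamma^\pm,\tilde d'\gamma'^\pm)_\infty$ times the right-hand side of* (2.3).

*Proof.* Call the asserted value $R$. In each of the nine cases the free parameters range over a complex torus. Condition (2.2) is convex in the logarithms of their absolute values, so it defines a connected domain. Since $ee'/abd'=\kappa\tilde a'$, Lemmas 3.2 and 3.4 show that $Q$ is holomorphic on this domain off the zeros of
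$$(ab,as,ad',bs,bd',sd')_\infty\,\theta(au,bu,su,d'u).\tag{4.5}$$
By Lemma 3.1(i), $R$ becomes holomorphic after multiplication by (4.5) and by
$$(e'\gamma'^\pm/s,\ \kappa\tilde a'\gamma^\pm\gamma'^\pm/s)_\infty.\tag{4.6}$$
None of these factors vanishes identically in any of the nine cases, and this remains true if $s=c'$. It therefore suffices to prove $Q=R$ on a non-empty open subset in each case.

Suppose first that both $\gamma$ and $\gamma'$ are in case (A). Take $\alpha,\gamma$ near (4.2) and $\alpha',\gamma',s$ near (4.4). Expand $\Psi'_{\gamma'}(x)/(sx^\pm,d'x^\pm)_\infty$ by (4.3). The circle $|z|=\frac34$ is admissible for all $x$ that occur in (3.4), as was observed after (3.3). On this circle $|\kappa\gamma^{\pm1}|<|z|$. By Lemma 3.4 and (3.5), the series in (4.1) converges uniformly in $z$. So we may interchange $\oint$ and $\langle\,\cdot\,\rangle$, and (4.1) gives $Q=R$.

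In the other eight cases take $|s|$ so large that $|\kappa\tilde a'\gamma^\pm\gamma'^\pm|<|s|$. This defines a non-empty open subset on which the case just proved applies. ∎

*Proof of Theorem 2.1.* The product of $W$ and the integrand in (1.6) is
$$\frac{w(x)\,\Psi_\gamma(x)\Psi'_{\gamma'}(x)}{(\tilde d\gamma^\pm,\tilde d'\gamma'^\pm)_\infty\,(ax^\pm,bx^\pm,sx^\pm,d'x^\pm)_\infty}.$$
Since $|b|,|s|,|d'|<1$, the points $\zeta$ in (3.4) are exactly the mass points of $m$. By (2.1) and the definition of $V$, the product (4.5) does not vanish. Hence
$$Q=(\tilde d\gamma^\pm,\tilde d'\gamma'^\pm)_\infty\,P_s,$$
first for generic $a,u$ and then for all $a,u$ by continuity. Absolute convergence follows from Lemmas 3.2 and 3.4, and (2.3) follows from Proposition 4.3. ∎

*Proof of Theorem 2.2.* For $s=c'$ the function $\Xi$ in (2.3) has $C_2D_1=1$. So the second term in (1.2) vanishes, and the series in the first term equals $1$. Thus
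$$\Xi=(a'z,b'z,c'd',\tilde b'\gamma'^\pm)_\infty,$$
which gives (2.4). The sum in (2.5) is Lemma 3.1(ii) with $n=4$. The hypothesis of that lemma and the balancing both follow from $ab\kappa^2=cd$ and $a'b'\kappa'^2=c'd'$.

(i) The factors $(az,bz)_\infty$ cancel. After $z\mapsto1/z$, the integral $J$ is (3.1) with $\xi=c'd'u$ and $(D_j)=(\gamma'^\pm/\kappa')$. Hence
$$J=\frac{\theta(e'u\gamma'^\pm)\;\Xi(c,d;c',d',\kappa\gamma^\pm;\gamma'^\pm/\kappa')}{(q,\tilde a'\gamma'^\pm,\tilde b'\gamma'^\pm,\kappa\gamma^\pm\gamma'^\pm/\kappa')_\infty}.$$

(ii) Now the factors $(bz,d/z)_\infty$ cancel. We use Weierstrass' theta function identity in the form
$$\theta(abuz,c'du/z)=\frac{\theta(bu,ac'du)}{\theta(b/d,ac')}\,\theta(abz/d,c'/z)+\frac{\theta(du,abc'u)}{\theta(d/b,ac')}\,\theta(az,c'd/bz).$$
(The three products have the same quasi-periodicity, and the two sides agree at $z=1/a$ and $z=d/ab$.) This splits $J$ into multiples of two integrals. After $z\mapsto1/z$ in the second one, they are
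$$\oint\frac{\theta(abz/d,c/z)(a'z,qz/c')_\infty}{(az,qz/c,z\gamma'^\pm/\kappa',\,\kappa\gamma^\pm/z)_\infty}[dz],\qquad\oint\frac{\theta(c'dz/b,a'/z)(cz,qz/a)_\infty}{(c'z,qz/a',\kappa\gamma^\pm z,\,\gamma'^\pm/\kappa'z)_\infty}[dz].$$
By (3.1) these equal the two functions $\Xi$ in the statement, multiplied respectively by
$$\frac{(\tilde a\gamma^\pm)_\infty}{(q,\tilde c\gamma^\pm,\kappa\gamma^\pm\gamma'^\pm/\kappa')_\infty}\qquad\text{and}\qquad\frac{(\tilde c'\gamma'^\pm)_\infty}{(q,\tilde a'\gamma'^\pm,\kappa\gamma^\pm\gamma'^\pm/\kappa')_\infty}.$$
Substitution in (2.4) completes the proof. ∎

## 5. The product formula

As in [KR, §3], the product formula comes from Parseval's identity.

*Proof of Theorem 2.3.* Since $a<1$ or $a'=a$, the measure $m$ is absolutely continuous with respect to $m'$, and the density is bounded on $\mathbb T$. By (3.5), the masses of $m$ and $m'$ at $x_k$ are asymptotic to positive multiples of $\tilde a^{-2k}$ and $\tilde a'^{-2k}$. Put
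$$f(x)=\frac{(cx^\pm)_\infty}{(c'x^\pm)_\infty}\,\phi_\gamma(x)\,\frac{dm}{dm'}(x),\qquad g(x)=\frac{(c'x^\pm)_\infty}{(sx^\pm)_\infty}\,\phi''_{\gamma''}(x).$$
By Lemma 3.4 and (3.5), for every $\epsilon>0$,
$$f(x_k)=O\Big(\tilde a'^k\Big(\frac{\kappa\rho}{\kappa'}+\epsilon\Big)^k\Big),\qquad g(x_k)=O\Big(\tilde a'^k\Big(\frac{\kappa'|\tilde a''|\rho''}{|s|}+\epsilon\Big)^k\Big).$$
So the two inequalities in the theorem imply $f,g\in L^2(m')$.

On the support of $\tilde m'$ we have $\rho'\le1$. There the integrals defining $\mathcal F'f$ and $\mathcal F'g$ converge absolutely, so they agree almost everywhere with the $L^2$-transforms. They are
$$\mathcal F'f(\gamma')=P_{c'}(\gamma,\gamma';\alpha,\alpha'),\qquad\mathcal F'g(\gamma')=P_s(\gamma',\gamma'';\alpha',\alpha'').$$
Finally, $\int fg\,dm'=P_s(\gamma,\gamma'';\alpha,\alpha'')$, and the result is (1.5) for $\alpha'$. ∎

## 6. The little $q$-Jacobi limit

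*Proof of Corollary 2.4.* We have $\tilde a=A$, $\tilde c=B$, $\kappa=B/a$, $\tilde a'=A'$, $\kappa'=c'/A'$ and $ac'=ABt$. For large $n$, $\alpha_n\in V$ and Theorem 2.2 applies. By (2.4), (2.5) and (1.1), the sequence in (2.6) equals
$$\frac{(B\gamma^\pm,A'\gamma'^\pm)_\infty}{\theta(-y,-y'B'/A')}\oint\frac{\theta(-ayz,-c'y'B'/A'z)\,(a'z,c/z)_\infty}{(az,A'z\gamma'^\pm/c',\,c'/z,B\gamma^\pm/az)_\infty}\cdot\frac{(b'z,d/z)_\infty}{(bz,d'/z)_\infty}\,[dz].\tag{6.1}$$
Only $b,d,b',d'$ depend on $n$, and they tend to $0$. So the contour can be kept fixed, and the last quotient tends to $1$ uniformly on it. This quotient is identically $1$ if $y'=y$ and $B'/A'=B/A$.

By [KR, Lemma 3.3], for $|\beta_1|,|\beta_2|<|v|<1$ and $x\notin\mathbb R_{\ge0}$,
$$\sum_{k\in\mathbb Z}v^k\,{}_2\varphi_1\left({\beta_1,\beta_2\atop\delta};q,xq^k\right)=\frac{(q,\beta_1,\beta_2,\delta/v)_\infty\,\theta(xv)}{(\delta,v,\beta_1/v,\beta_2/v)_\infty\,\theta(x)}.$$
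Apply this to the first ${}_2\varphi_1$ in $S$ with $v=c'/z$, and to the second with $v=az$. If $|B\gamma^{\pm1}|<1$ and $|A'\gamma'^{\pm1}|<1$, the two Laurent series converge on a common circle, and the constant term of their product is $S$. This is the argument of [Ro]. It identifies the limit of (6.1) with $(AB,A'B')_\infty S/(q)_\infty^2$. The two extra inequalities are removed by analytic continuation within the domain of convergence of $S$, see [KR, Prop. 3.1]. ∎
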